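# A sharp extension of the conjugacy theorem for Carter subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vdovin proved that self-normalizing nilpotent subgroups of a finite group are conjugate. We show that nilpotent subgroups $H$ and $K$ are conjugate as soon as their indices in their normalizers are coprime to $p(p-1)$ for every prime $p$ dividing $|H||K|$. We also determine all sets of primes $\pi$ for which the $\pi$-analogue of Vdovin's theorem holds in every finite group. Both results follow from one general conjugacy theorem. Its proof uses the classification of finite simple groups, but not Vdovin's theorem.

## 1. Introduction

Groups are finite, except for algebraic groups, which are written in boldface.

### Known results

A *Carter subgroup* is a self-normalizing nilpotent subgroup. Carter [3] proved that a solvable group has exactly one conjugacy class of them. Dalla Volta, Lucchini and Tamburini [7] reduced the conjugacy problem for arbitrary finite groups to almost simple groups. After work by several authors, including [15], Vdovin [16, 17, 18] proved that **any two Carter subgroups of a finite group are conjugate**. As far as I know, this is still the strongest result of its kind for arbitrary finite groups; see [1] for a recent application.

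Let $\pi$ be a set of primes. Call $H\le G$ a **$\pi$-Carter subgroup** if $H$ is a nilpotent $\pi$-group and $|N_G(H):H|$ is a $\pi'$-number. For $\pi=\{p\}$ these are the Sylow $p$-subgroups, and for the set of all primes they are the Carter subgroups. So the theorems of Sylow and Vdovin give conjugacy at the two extremes.

For intermediate $\pi$, the results known to me restrict the structure of $G$. In solvable groups, conjugacy follows from Gaschütz's theory of covering subgroups [8]. Carter's theorem has been extended in different ways to classes of $\pi$-separable groups by Navarro and Sambale [14] and by Arroyo-Jordá et al. [2]. In the language of [14], $\pi$-Carter subgroups are the nilpotent weights with trivial character.

### New results

Call $H\le G$ **rigid** if every element of $N_G(H)$ that normalizes a section of $H$ of prime order centralizes that section. Carter subgroups are rigid, and so are $2$-subgroups.

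**Theorem A.** *For every finite group $G$ and every set of primes $\pi$, any two rigid $\pi$-Carter subgroups of $G$ are conjugate.*

**Corollary B.** *Let $H,K$ be nilpotent subgroups of a finite group $G$. Suppose that $|N_G(H):H|$ and $|N_G(K):K|$ are coprime to $p(p-1)$ for every prime $p$ dividing $|H||K|$. Then $H$ and $K$ are conjugate.*

Vdovin's theorem is the case in which both indices are $1$.

**Theorem C.** *For a set $\pi$ of at least two primes, the following are equivalent.*

1. *In every finite group, any two $\pi$-Carter subgroups are conjugate.*
2. *In every finite simple group, any two $\pi$-Carter subgroups have the same order.*
3. *For every $p\in\pi$, all prime divisors of $p-1$ lie in $\pi$.*

Thus conjugacy holds for $\{2,3\}$, for $\{2,5\}$, for $\{2,3,7\}$, and for the set of all primes below any given bound. It fails for $\{2,7\}$ and for $\{3,5\}$.

The next result extends the main theorem of [19], which is the case of a Carter subgroup $H$ and $N=G$.

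**Theorem D.** *Let $2\in\pi$, let $H$ be a rigid $\pi$-Carter subgroup of $G$, and let $N\trianglelefteq G$. If $|H\cap N|$ is odd, then every nonabelian composition factor of $N$ is $\mathrm{PSL}_2(3^f)$ with $f$ odd. If also $3\nmid|H\cap N|$, then $N$ is solvable.*

These results apply to groups that have no Carter subgroup. One example is $\mathrm{PSL}_2(8)\times\mathrm{PSL}_2(27)$, which has a $\{2,3\}$-Carter subgroup of order $8\cdot27$ and of index $91$ in its normalizer.

Rigidity cannot be dropped in Theorem A, even for one of the two subgroups. In $\mathrm{PSL}_3(2)$ a Sylow $2$-subgroup is self-normalizing, while a Sylow $7$-subgroup has index $3$ in its normalizer. The same example shows that $p(p-1)$ cannot be replaced by $p$ in Corollary B.

### Method

The reduction to almost simple groups adapts [7, 16]. From [15, 17] I take the idea that a central element of $H$ is not conjugate to its other powers. The use of parabolic subgroups, $2$-elements of Cartan subgroups and involution centralizers also comes from those papers.

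The classification of Carter subgroups used there does not cover our subgroups. Its place is taken by a parity statement, Proposition 4.1, which is proved by a Weyl group argument.

## 2. Reductions

For a nilpotent group $H$, write $O(H)$ for its Hall $2'$-subgroup.

**It suffices to prove Theorem A when $2\in\pi$.** Suppose that $2\notin\pi$. Let $H$ be a rigid $\pi$-Carter subgroup and $Q$ a Sylow $2$-subgroup of $N_G(H)$. An automorphism of $H$ of order $2$ inverts some element of odd prime order, so rigidity gives $[H,Q]=1$. Since $N_G(H\times Q)\le N_G(H)$, the group $H\times Q$ is a $(\pi\cup\{2\})$-Carter subgroup. It is rigid, because its sections of odd prime order are naturally sections of $H$. Finally $H=O(H\times Q)$, so conjugacy for $\pi\cup\{2\}$ implies conjugacy for $\pi$.

Until the end of Section 6 we fix $\pi$ with $2\in\pi$, and **C-subgroup** means rigid $\pi$-Carter subgroup. We use three elementary observations.

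- A C-subgroup of $G$ is a C-subgroup of every subgroup containing it.
- It is nontrivial if $|G|$ is even.
- If it is a $p$-group with $p\in\pi$, then it is a Sylow $p$-subgroup of $G$.

Call $G$ **tame** if C-subgroups are conjugate in every proper section of $G$. Sections of tame groups are tame, and a minimal counterexample to Theorem A is tame.

Given $H\le G$, a section $X=U/U_0$ of $G$ is *invariant* if $H$ normalizes $U$ and $U_0$. For such a section put
$$h(X)=|H\cap U:H\cap U_0|.$$
The function $h$ is multiplicative along invariant subnormal series. If $X_1$ is an invariant section of $X$, then $h(X_1)$ divides $h(X)$.

**Lemma 2.1.** *Let $H$ be a C-subgroup of a tame group $G$, and let $X=U/U_0$ be an invariant section.*

(a) *If $H\le M\le G$, then $N_G(M)=M\,(N_G(M)\cap N_G(H))$.*

(b) *$HU_0/U_0$ is a C-subgroup of $HU/U_0$.*

(c) *A prime $p\in\pi$ divides $h(X)$ if and only if $H$ fixes an element of order $p$ in $X$.*

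(d) *If $z\in Z(H)$ has prime order, then $N_G(\langle z\rangle)=C_G(z)$.*

(e) *Suppose that $X=L_1\times\dots\times L_k$, where the $L_i$ have trivial centre and are permuted by $H$. Let $A_i\le\operatorname{Aut}(L_i)$ be the group induced by $N_H(L_i)$. Then $A_i$ is a C-subgroup of the tame group $A_iL_i$, and every prime dividing $|A_i\cap L_i|$ divides $h(X)$.*

*Proof.* Part (a) is trivial if $M=G$, and otherwise it is the Frattini argument.

For (b) and (e) we use the following observation, which follows by taking preimages in $H\cap Y$.

> (†) Let $Y\le N_G(H)$, let $\theta:Y\to G^*$ be a homomorphism, and put $A=\theta(H\cap Y)$. If $\theta(Y)=N_{G^*}(A)$, then $A$ is a C-subgroup of $G^*$.

(b) By (a), $N_{HU}(HU_0)=U_0N_{HU}(H)$. Apply (†) with $Y=N_{HU}(H)$.

(c) Put $\bar H=HU_0/U_0$, so that $|\bar H\cap X|=h(X)$. By (b), a $\pi$-element of $X$ centralizing $\bar H$ lies in $\bar H$. Conversely, if $p$ divides $|\bar H\cap X|$, then this normal subgroup of the nilpotent group $\bar H$ contains a central element of order $p$.

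(d) Apply (a) to $M=C_G(z)$. Every element of $N_G(\langle z\rangle)$ has the form $mx$ with $m\in M$ and $x\in N_G(H)$. Then $x$ normalizes $\langle z\rangle$, so it centralizes $z$ by rigidity.

(e) By (b) we may assume that $U_0=1$ and $G=HX$. Take $i=1$. The group $A_1L_1$ is the image of $N_G(L_1)$ in $\operatorname{Aut}(L_1)$, so it is tame. If $N_H(L_1)$ fixes $x\in L_1$, then the product of the distinct $H$-conjugates of $x$ is fixed by $H$ and has the same order as $x$. With (c) and the nilpotency of $A_1$, this proves the last assertion.

Put $D_j=N_{L_j}(A_j)$ and $E_j=A_j\cap L_j$. Then $D=\prod D_j$ and $E=\prod E_j$ are invariant, and $E\trianglelefteq D$. Since $[D_1,A_1]\le E_1$, the group $N_H(L_1)$ centralizes $D_1/E_1$.

Given $d\in D_1$, the same product construction gives $\delta\in D$ with first coordinate $d$ such that $H$ fixes $\delta E$. So $\delta$ normalizes $HE$, and (a) shows that the coset $\delta E$ meets $N_G(H)$. Hence the image of $Y=N_G(H)\cap N_G(L_1)$ in $\operatorname{Aut}(L_1)$ is $A_1D_1=N_{A_1L_1}(A_1)$. Apply (†). ∎

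**Lemma 2.2.** *Let $G$ have minimal order among groups with nonconjugate C-subgroups $H,K$. Then $\langle H,K^g\rangle=G$ for every $g\in G$. Moreover $G$ is almost simple, and $G=HS=KS$, where $S$ is its socle.*

*Proof.* The first assertion follows from minimality. Let $N$ be a minimal normal subgroup. By Lemma 2.1(b) and minimality, $HN$ and $KN$ are conjugate, so both equal $G$. If $N$ were not unique, then $G$ would be a nilpotent $\pi$-group, giving $H=K=G$. So $N$ is unique.

Suppose that $N$ is a $p$-group. By the Schur–Zassenhaus theorem we may assume that $O_{p'}(H)=O_{p'}(K)$. This subgroup is normal in $\langle H,K\rangle=G$, so it is trivial. Then $G$ is a $p$-group, and $H,K$ both equal $G$ or both equal $1$. This is a contradiction.

Hence $N=L_1\times\dots\times L_k$ with the $L_i$ nonabelian simple. Suppose that $k>1$. Let $A_i$ and $B_i$ be the groups induced on $L_i$ by $N_H(L_i)$ and $N_K(L_i)$. They are C-subgroups of $A_iL_i=B_iL_i$, which is smaller than $G$. They are therefore conjugate under $L_i$.

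After conjugating $K$ by an element of $N$, we have $A_i=B_i$ for all $i$. Now both $H$ and $K$ permute the $A_i$, and hence so does $G$. Thus $A_1$ is a nilpotent normal subgroup of the almost simple group $A_1L_1$, so $A_1=1$. This is impossible, since $|L_1|$ is even. ∎

Say that $H$ is **$2$-full** on an invariant section $X$ if $h(X)_2=|X|_2$. This can be checked on the factors of an invariant subnormal series.

**Lemma 2.3.** *In the setting of Lemma 2.1, $H$ is $2$-full on $X$ in each of the following cases.*

(a) *$X$ is abelian and $O(H)$ acts on it by power maps. In particular, this applies if $X$ is cyclic.*

(b) *$X$ is as in Lemma 2.1(e), $O(H)$ normalizes every $L_i$, and every $A_i$ contains a Sylow $2$-subgroup of $L_i$.*

*Proof.* In both cases $X$ has an invariant Sylow $2$-subgroup $Q$ centralized by $O(H)$. In (a), this is because the power automorphisms of an abelian $2$-group form a $2$-group. In (b), take $Q=\prod O_2(A_i\cap L_i)$ and use the nilpotency of the $A_i$.

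So $H$ acts on $Q$ as a $2$-group, and $Q$ has an invariant series with factors of order $2$. By Lemma 2.1(c), $h$ takes the value $2$ on each factor. ∎

## 3. Standard facts about simple groups

For groups of Lie type, $r$ denotes the characteristic. Let $\mathbf G$ be an adjoint simple algebraic group, $F$ a Steinberg endomorphism, and $S=O^{r'}(\mathbf G^F)$. If $\hat{\mathbf G}$ is the simply connected cover and $\hat S=\hat{\mathbf G}^F$, then $S=\hat S/Z(\hat S)$.

We use the standard maximal torus $\mathbf T_0$, the root system $\Phi$, and the Chevalley elements $x_\alpha(c)$ and $h_\alpha(\lambda)$. Let $\varphi$ be the endomorphism $x_\alpha(c)\mapsto x_\alpha(c^r)$. It acts on $\mathbf T_0$ as the $r$-th power map. Except for the Suzuki and Ree groups, $F=\tau\varphi^f$ for a diagram symmetry $\tau$, and we put $q=r^f$.

The group $S$ has trivial centre and is directly indecomposable. It is simple with eight exceptions. Four are solvable: $\mathrm{PSL}_2(2)$, $\mathrm{PSU}_3(2)$, ${}^2B_2(2)$ and $\mathrm{PSL}_2(3)$. The other four have the simple derived groups $\mathrm{Alt}_6$, $\mathrm{PSU}_3(3)$, ${}^2F_4(2)'$ and $\mathrm{PSL}_2(8)$.

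A **Lie product** is a nontrivial central product $X$ of central quotients of groups $\hat S$, all in characteristic $r$. Then $X/Z(X)$ is a direct product of adjoint groups, called the *factors* of $X$. Every automorphism of $X$ permutes the factors, by the Krull–Remak–Schmidt theorem.

We use the classification of finite simple groups and the following known facts. In (F2)–(F6), $S$ is simple of Lie type.

**(F1)** If $S$ is alternating, sporadic or the Tits group, then $\operatorname{Out}(S)$ is a $2$-group, and every element of odd prime order in $S$ is conjugate in $S$ to a different power of itself.

For the sporadic and Tits groups, see [6]. In $\mathrm{Alt}_n$ with $n\ge5$, an element $z$ of odd order is conjugate to $z^4$, and an element of order $3$ is conjugate to its inverse.

**(F2)** [9, §2.5] The group $\operatorname{Aut}(S)$ is generated by $\mathbf G^F$, $\varphi$ and the standard graph automorphisms. Each automorphism is induced by a bijective endomorphism of $\mathbf G$ commuting with $F$, and it lifts to $\hat S$. The subgroup $\Gamma(S)=\mathbf G^F\langle\varphi\rangle$ is normal and acts on $Z(\hat S)$ by power maps. Its index is at most $2$, except for $S=\mathrm P\Omega_8^+(q)$, where the quotient is $\mathrm{Sym}_3$. For an orthogonal group of dimension at least $7$ with $r$ odd, an automorphism of odd order lies in $\Gamma(S)$ exactly when it is induced by a semisimilarity of the natural module.

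**(F3)** [13, §24; 4, §3.2] Let $\mathbf C$ be an $F$-stable connected reductive subgroup of $\mathbf G$ or $\hat{\mathbf G}$, and let $\mathbf T$ be an $F$-stable maximal torus of $\mathbf C$. Then $L=O^{r'}(\mathbf C^F)$ is the image of the group of $F$-fixed points of the simply connected cover of $[\mathbf C,\mathbf C]$. It is a Lie product unless $\mathbf C=\mathbf T$. We have $Z(L)\le Z(\mathbf C)$ and $\mathbf C^F=L\mathbf T^F$. Also $\mathbf T^F\cong Y/(F-1)Y$, functorially in $\mathbf T$, where $Y$ is the cocharacter group.

**(F4)** (Borel–Tits; [9, §3.1]) If $R\le S$ and $R=O_r(N_S(R))$, then $N_S(R)$ is a parabolic subgroup, possibly $S$ itself.

**(F5)** [9, §§4.2, 4.5, 4.7, 4.9; 13, §14.2] Let $z\in\operatorname{Aut}(S)$ have prime order $p\ne r$. Then $O^{r'}(C_S(z))$ is a Lie product, unless $z\in\mathbf G^F$ and $C_{\mathbf G}(z)^\circ$ is a maximal torus. If $z\in\mathbf G^F$, then $C_{\mathbf G}(z)/C_{\mathbf G}(z)^\circ$ is a $p$-group that embeds in $Z(\hat{\mathbf G})$. Centralizers of semisimple elements in $\hat{\mathbf G}$ are connected and reductive.

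**(F6)** [9, §§4.3, 4.5, especially Table 4.5.1] Let $r$ be odd, let $t\in S$ be an involution, and put $L=O^{r'}(C_S(t))$.

1. Some base of $\Phi$ has all but one of its roots in the root system of $C_{\mathbf G}(t)^\circ$.
2. If $S$ is not orthogonal of dimension at least $7$, then $L$ has at most two factors, and none has type $D_4$.
3. If $S=\mathrm P\Omega(V)$ with $\dim V\ge7$, then a lift $\tilde t\in\Omega(V)$ satisfies $\tilde t^2=\pm1$. If $\tilde t^2=-1$, then $L$ has one factor, of type $A$. If $\tilde t^2=1$, with eigenspaces $V_\pm$, then the factors are those of the groups $\Omega(V_\pm)$ with $\dim V_\pm\ge3$. Each eigenspace contributes at most two factors.
4. The groups ${}^3D_4(q)$ and ${}^2G_2(q)$ have one class of involutions. The group $\mathrm P\Omega_8^+(q)$ has four, and every automorphism of odd order outside $\Gamma(S)$ permutes three of them cyclically (see also [11]).

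**(F7)** [5, 12] Let $q$ be odd. The normalizer of a Sylow $2$-subgroup of $\mathrm{GL}_n(q)$ is nilpotent. If $q\equiv\pm3\pmod8$ and $Q$ is a Sylow $2$-subgroup of $S=\mathrm{PSp}_{2n}(q)$, with $n\ge1$, then $N_S(Q)/Q$ is elementary abelian of order $3^d$. Here $d$ is the number of ones in the binary expansion of $n$.

We record three consequences.

**(3.1)** Let $G=HS$ be tame and almost simple, with $H$ a C-subgroup and $S$ as in (F1). Then $H$ is a Sylow $2$-subgroup of $G$. Indeed, by (F1) and Lemma 2.1(d), $Z(H)$ has no element of odd prime order.

**(3.2)** Let $L=\mathrm{PSL}_2(3)$, and let $A$ be a C-subgroup of $AL\le\operatorname{Aut}(L)=\mathrm{Sym}_4$. Then $A$ is either a subgroup of order $3$ in $L$ or a Sylow $2$-subgroup of $AL$. This holds because a nilpotent subgroup of $\mathrm{Sym}_4$ has order $3$ or is a $2$-group.

**(3.3)** Let $S$ be simple of Lie type and let $H\le\operatorname{Aut}(S)$ be nilpotent. Choose a maximal $H$-invariant $r$-subgroup $R$ of $S$, and put $P=N_S(R)$. By maximality, $R=O_r(P)$ and $O_r(H\cap S)\le R$. Hence $P$ is an invariant parabolic subgroup, and $r\nmid h(P/R)$. If $P$ is not a Borel subgroup, then $O^{r'}(P/R)$ is a Lie product.

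## 4. The parity statement

**Proposition 4.1.** *Let $G=HS$ be a tame almost simple group with socle $S$, where $H$ is a C-subgroup. Then either $h(S)$ is even, or $S\cong\mathrm{PSL}_2(3^f)$ with $f$ odd and $3\mid h(S)$.*

We first note how this passes to Lie products.

**Lemma 4.2.** *Let $H$ be a C-subgroup of a tame group, and let $X$ be an invariant section that is a Lie product in characteristic $r$. Assume Proposition 4.1 for all socles of order at most $|X|$. Then $h(X)$ is divisible by $2$ or by $r$.*

*Proof.* Let $L$ be a factor of $X$.

If $L$ is nonsolvable, apply Lemma 2.1(e) to the product of the $H$-conjugates of $L'$, and then apply Proposition 4.1. The exceptional case can occur only if $r=3$.

If $L=\mathrm{PSL}_2(3)$, use Lemma 2.1(e) and (3.2).

Otherwise $L$ is $\mathrm{Sym}_3$, $3^2{:}Q_8$ or $5{:}4$. Each of these has a section of order $2$ defined by characteristic subgroups. So $H$ fixes an involution in the product of the conjugates of that section, and Lemma 2.1(c) applies. ∎

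*Proof of Proposition 4.1.* Take a counterexample with $|S|$ minimal. Then $h(S)$ is odd. By Lemma 2.1(c),

$$H\text{ fixes no involution in any invariant section of }S.\tag{$*$}$$

By (3.1), $S$ is of Lie type.

**Step 1: $r\nmid h(S)$.** Suppose otherwise. Then $r$ is odd, and the parabolic subgroup $P$ of (3.3) is proper. Since $h(P/R)$ is coprime to $2r$, Lemma 4.2 shows that $P$ is a Borel subgroup. We may take it to be the standard one. Then $H$ acts on $P/R\cong\mathbf T_0\cap S$ through standard field and graph automorphisms.

Suppose that $\Phi$ has rank at least $2$. If $\Phi\neq G_2$, put $t=h_{\alpha_0}(-1)$, where $\alpha_0$ is the highest root. This element is nontrivial because $\langle\beta,\alpha_0^\vee\rangle=1$ for some root $\beta$. If $\Phi=G_2$, with simple roots $a,b$, put $t=h_a(-1)h_b(-1)$. In either case $t$ is an involution of $\mathbf T_0\cap S$ fixed by all standard field and graph automorphisms. This contradicts $(*)$.

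So $S=\mathrm{PSL}_2(q)$. The group $P/R$ is cyclic of order $(q-1)/2$, and this order is odd by $(*)$. An element $z\in Z(H)\cap S$ of order $r$ is conjugate in $S$ to $z^4$, so $r=3$ by Lemma 2.1(d). Thus $q=3^f$ with $f$ odd, and $G$ is not a counterexample. This proves Step 1.

**Step 2: an invariant torus.** The group $H$ is nontrivial. It is not an $r$-group, since it would then be a Sylow $r$-subgroup of $G$, contrary to Step 1. Choose $z\in Z(H)$ of prime order $p\ne r$. By Step 1 we can, and do, **choose $z$ in $S$ if $H\cap S\ne1$.**

By Lemma 4.2, the proper invariant subgroup $O^{r'}(C_S(z))$ of $S$ is not a Lie product. So (F5) gives $z\in\mathbf G^F$, and $\mathbf T=C_{\mathbf G}(z)^\circ$ is a maximal torus. In particular, no root of $\mathbf T$ takes the value $1$ at $z$.

For each $x\in H$ choose an extension $\theta_x$ to $\mathbf G$ as in (F2). It fixes $z$, so it preserves $\mathbf T$. Let $W=N_{\mathbf G}(\mathbf T)/\mathbf T$. Since $\mathbf G^F=S\mathbf T^F$, the group
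$$W^F=N_S(\mathbf T)/(\mathbf T\cap S)$$
is an invariant section of $S$. By Lemma 2.1(d),

$$\text{an element of }W^F\text{ that normalizes }\langle z\rangle\text{ fixes }z.\tag{$**$}$$

Suppose that $p=2$. Then every root takes the value $-1$ at $z$, so no root is a sum of two roots. Hence $\Phi=A_1$ and $|W^F|=2$, contrary to $(*)$. So $p$ is odd.

If $-1\in W$, then $-1\in W^F$, contrary to $(**)$. Therefore $\Phi$ is $A_n$ with $n\ge2$, or $D_n$ with $n$ odd, or $E_6$. In all these cases $\operatorname{Aut}(\Phi)=W\times\{\pm1\}$.

**Step 3: the action on $W^F$.** Each $\theta_x$, and also $F$, acts on the character group of $\mathbf T$ as a power of $r$ times an element of $\operatorname{Aut}(\Phi)$. So for $y\in\mathbf T$ we have
$$\theta_x(y)=w_x(y)^{m_x},\qquad F(y)=w_F(y)^{m_F},$$
where $w_x,w_F\in W$ and each exponent is plus or minus a power of $r$.

These power maps are bijective and commute with $W$. Hence $\theta_x$ and $F$ act on $W$ as conjugation by $w_x$ and $w_F$, and $W^F=C_W(w_F)$. As $\theta_x$ commutes with $F$, the element $w_x$ commutes with $w_F$. So $w_F$ and all the $w_x$ lie in $W^F$.

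Since $\theta_x(z)=F(z)=z$, these elements normalize $\langle z\rangle$. By $(**)$ they lie in
$$J=C_W(z)=C_{\mathbf G}(z)/\mathbf T,$$
which is an abelian $p$-group by (F5).

If $J=1$, then $W^F=W$ and $H$ centralizes this group of even order, contrary to $(*)$. So $J\ne1$. As $J$ is abelian, it lies in $W^F$ and is centralized by $H$. Lemma 2.1(c) gives $H\cap S\ne1$, and therefore $z\in S$.

By (F5), the odd prime $p$ divides $|Z(\hat{\mathbf G})|$. So either $\Phi=A_{n-1}$ with $p\mid n$, or $\Phi=E_6$ with $p=3$. If $\Phi$ contains a subsystem $A_{m-1}$, then $m\le p$, because the roots take only nontrivial $p$-th roots of unity as values at $z$. This excludes $E_6$ and forces $n=p$.

Lift $z$ to $\hat z\in\hat S\le\mathrm{SL}_p(\overline{\mathbb F}_r)$. Its eigenvalues are $a,a\omega,\dots,a\omega^{p-1}$, where $\omega$ has order $p$. Since $p$ is odd, $1=\det\hat z=a^p$. So the eigenvalues are exactly the $p$-th roots of unity, and $\hat z$ is conjugate to $\hat z^{-1}$ in $\hat{\mathbf G}$.

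The centralizer of $\hat z$ is connected, so by the Lang–Steinberg theorem the two elements are conjugate in $\hat S$. Thus $z$ is conjugate to $z^{-1}$ in $S$. This contradicts Lemma 2.1(d). ∎

## 5. Odd characteristic

Throughout this section:

- $G=HS$ is tame and almost simple, and $H$ is a C-subgroup;
- the socle $S$ is of Lie type in odd characteristic $r$;
- $O(H)\le\Gamma(S)$.

The last condition is automatic unless $S=\mathrm P\Omega_8^+(q)$.

**Proposition 5.1.** *If $r\nmid h(S)$, then $H$ contains a Sylow $2$-subgroup of $S$.*

*Proof.* We use induction on $|S|$. By Proposition 4.1, $Z(H)\cap S$ contains an involution. Let $t$ be any such involution. We claim that $H$ is $2$-full on $C=C_S(t)$.

Lift $t$ to $\hat t\in\hat S$. Let $C_0$ be the image of $C_{\hat S}(\hat t)$ in $S$, and put $L=O^{r'}(C)$. We check the four factors of the invariant series
$$1\le Z(L)\le L\le C_0\le C.$$
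Put $\mathbf C=C_{\mathbf G}(t)^\circ$, and let $\Psi$ be its root system.

*The factor $C/C_0$.* The map $g\mapsto[\hat g,\hat t]$ embeds this factor $H$-equivariantly in $Z(\hat S)$. So $O(H)$ acts on it by power maps, and Lemma 2.3(a) applies.

*The factor $C_0/L$.* The cocharacter group of a maximal torus of $\hat{\mathbf G}$ is the coroot lattice $\mathbb Z\Phi^\vee$. Applying (F3) to the connected group $C_{\hat{\mathbf G}}(\hat t)$ shows that $C_0/L$ is a quotient of $\mathbb Z\Phi^\vee/\mathbb Z\Psi^\vee$. This group is cyclic by (F6)(1), so Lemma 2.3(a) applies.

*The factor $Z(L)$.* By (F3), $Z(L)\le Z(\mathbf C)$. By (F6)(1), all but one of the roots in some base are trivial on $Z(\mathbf C)$. As $\mathbf G$ is adjoint, the remaining root embeds $Z(\mathbf C)$ in the multiplicative group of the field. So $Z(L)$ is cyclic, and Lemma 2.3(a) applies.

*The factor $L/Z(L)=\prod L_i$.* We first show that $O(H)$ normalizes each $L_i$, and that it induces elements of $\Gamma(L_i)$ on each simple $L_i$. This is clear from (F6)(2) and (F6)(3), except in the orthogonal case with $\tilde t^2=1$.

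In that case $O(H)$ acts by semisimilarities and preserves $\{V_+,V_-\}$. Having odd order, it preserves each eigenspace, and each of the at most two factors belonging to that eigenspace. A factor of type $D_4$ is $\mathrm P\Omega(V_+)$ or $\mathrm P\Omega(V_-)$, and $O(H)$ acts on it by semisimilarities. The assertion now follows from (F2).

Let $A_i$ be as in Lemma 2.1(e). Then $r\nmid|A_i\cap L_i|$, and $O(A_i)$ is the image of $O(H)$. By induction, or by (3.2) if $L_i=\mathrm{PSL}_2(3)$, the group $A_i$ contains a Sylow $2$-subgroup of $L_i$. So Lemma 2.3(b) applies, and the claim is proved.

Thus $Q=O_2(H\cap S)$ is a Sylow $2$-subgroup of $C_S(t)$ for every involution $t\in Z(H)\cap S$. Let $Q^*$ be a Sylow $2$-subgroup of $G$ containing $O_2(H)$, and choose an involution $s\in Z(Q^*)\cap S$. Then $Q\langle s\rangle$ is a $2$-subgroup of $C_S(t)$, so $s\in Q$. Hence $s$ centralizes both $O_2(H)$ and $O(H)$, that is, $s\in Z(H)$.

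It follows that $Q$ is a Sylow $2$-subgroup of $C_S(s)$. This centralizer contains the Sylow $2$-subgroup $Q^*\cap S$ of $S$. ∎

**Proposition 5.2.** *Suppose that $r\mid h(S)$ and that $S$ is not of type ${}^3D_4$ or ${}^2G_2$. Then:*

- *$S=\mathrm{PSp}_{2n}(3^f)$ with $n\ge1$ and $f$ odd;*
- *$G=S\langle\psi\rangle$ for some $\psi\in\langle\varphi\rangle$;*
- *$H$ fixes a $1$-dimensional subspace of the natural module.*

*Proof.* Take $P$ and $R$ as in (3.3). We may assume that $P$ is standard. Write $P=RM$, where $M=\mathbf M\cap S$ and $\mathbf M\ge\mathbf T_0$ is the standard Levi subgroup. Identify $P/R$ with $M$, and put $X=O^{r'}(M)$.

**Step 1: $H$ contains a Sylow $2$-subgroup of $P$.** We have
$$O(H)\le N_{\Gamma(S)}(P)=R\,\mathbf M^F\langle\varphi\rangle .$$
By (F3), $\mathbf M^F$ centralizes the abelian groups $Z(X)$ and $M/X$. Both are sections of $\mathbf T_0$, so $\varphi$ acts on them as a power map. By Lemma 2.3(a), $H$ is $2$-full on both.

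The group $\mathbf M^F\langle\varphi\rangle$ normalizes each factor of $X$ and acts on it by products of inner-diagonal and field automorphisms. Also $r\nmid h(P/R)$. By Lemma 2.1(e), Proposition 5.1 and (3.2), the hypotheses of Lemma 2.3(b) hold for $X/Z(X)$. So $H$ is $2$-full on $P/R$, which proves Step 1.

After conjugating in $P$, we may assume that $H$ contains a Sylow $2$-subgroup $Q$ of $M$, and that $Q$ contains $D=O_2(\mathbf T_0\cap S)$.

Choose $u\in Z(H)\cap S$ of order $r$. Then $u\in R$. Write $u=\prod x_\alpha(c_\alpha)$ in $\mathbf G$, with the positive roots in a fixed order. This expression is unique and $D$ centralizes $u$. Hence $\alpha(D)=1$ whenever $c_\alpha\ne0$.

**Step 2: if $\alpha(D)=1$, then $\alpha$ is a long root of $\Phi=C_n$, and $q\equiv3\pmod4$.** Here $C_1=A_1$ and $C_2=B_2$.

Suppose first that $\tau$ has order $2$. Let $\lambda$ generate the Sylow $2$-subgroup of $\mathbb F_{q^2}^\times$. For every root $\beta$, the group $D$ contains $h_\beta(\lambda)h_{\tau\beta}(\lambda^q)$. The value of $\alpha$ on this element is $\lambda^e$, where
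$$e=\langle\alpha,\beta^\vee\rangle+q\langle\alpha,(\tau\beta)^\vee\rangle .$$
If $\tau\alpha=\alpha$, choose $\beta$ with $\langle\alpha,\beta^\vee\rangle=1$, so that $e=1+q$. If $\tau\alpha\ne\alpha$, choose $\beta=\alpha$, so that $e\in\{2,\,2-q,\,2+q\}$. In no case is $e$ divisible by $(q^2-1)_2$. This contradicts $\alpha(D)=1$.

So $S$ is untwisted. Let $\lambda$ now generate the Sylow $2$-subgroup of $\mathbb F_q^\times$. Then $h_\beta(\lambda)\in D$, so $\lambda^{\langle\alpha,\beta^\vee\rangle}=1$ for every root $\beta$. Thus all the integers $\langle\alpha,\beta^\vee\rangle$ are even, which happens only for the long roots of $C_n$. Taking $\beta=\alpha$ gives $\lambda^2=1$, so $q\equiv3\pmod4$.

**Step 3: the symplectic case.** Now $S=\mathrm{PSp}(V)$. Use the standard symplectic basis $v_1,\dots,v_n,v_1',\dots,v_n'$. By Step 2, the unique unipotent lift of $u$ to $\mathrm{Sp}(V)$ is
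$$\hat u:\quad v_i\mapsto v_i,\qquad v_i'\mapsto v_i'+c_iv_i .$$
A diagonal element of $\mathrm{Sp}(V)$ conjugates $\hat u$ to $\hat u^4$. So $r=3$ by Lemma 2.1(d), and $f$ is odd because $q\equiv3\pmod4$.

The similarity that fixes every $v_i$ and negates every $v_i'$ inverts $u$. So $\mathbf G^F\not\le G$, again by Lemma 2.1(d). As $\operatorname{Out}(S)=(\mathbf G^F/S)\times\langle\varphi\rangle$, with factors of orders $2$ and $f$, we get $G=S\langle\psi\rangle$ for some $\psi\in\langle\varphi\rangle$.

The group $P$ is the stabilizer of a flag of totally isotropic subspaces $V_{\le j}=V_1\oplus\dots\oplus V_j$, for $1\le j\le k$. Each $V_j$ is spanned by some of the $v_i$. The preimage of $M$ in $\mathrm{Sp}(V)$ is
$$\mathrm{GL}(V_1)\times\dots\times\mathrm{GL}(V_k)\times\mathrm{Sp}(V_0),$$
where $V_0$ may be zero. Since $u\in R$, the nonzero space $[V,\hat u]=\langle v_i:c_i\ne0\rangle$ lies in $V_{\le k}$.

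The preimage of $Q$ centralizes $\hat u$. So for each $j$, a Sylow $2$-subgroup of $\mathrm{GL}(V_j)$ fixes the symmetric tensor $\sum_{v_i\in V_j}c_i\,v_i\otimes v_i$. The $\mathrm{GL}(V_j)$-orbit of this tensor therefore has odd length.

If the tensor has rank $m\ge1$, the orbit length is a multiple of the index in $\mathrm{GL}_m(q)$ of a full orthogonal group. Up to a power of $q$, that index is
$$\tfrac12(q^b\pm1)\prod_{i=1}^{b}(q^{2i-1}-1)\quad(m=2b),\qquad\qquad \tfrac12\prod_{i=1}^{b+1}(q^{2i-1}-1)\quad(m=2b+1).$$
It is even whenever $m\ge2$. Hence each $V_j$ contains at most one $v_i$ with $c_i\ne0$.

Choose $j$ minimal with $[V,\hat u]\cap V_{\le j}\ne0$. This intersection has dimension $1$. It is fixed by $H$, because $H$ centralizes $u$ and normalizes $P$. ∎

## 6. Proof of Theorem A

Let $G,H,K$ be a minimal counterexample. Then $G$ is tame. By Lemma 2.2, $G=HS=KS$ is almost simple with socle $S$, and no proper subgroup contains both $H$ and a conjugate of $K$. Equivalently:

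> (‡) There is no transitive $G$-set with more than one point on which each of $H$ and $K$ has a fixed point.

In particular, $H$ and $K$ cannot both normalize Sylow $2$-subgroups of $S$. By (3.1), $S$ is therefore of Lie type.

**Characteristic $2$.** Take $P$ and $R$ as in (3.3). Since $h(P/R)$ is odd, Lemma 4.2 shows that $P$ is a Borel subgroup. So $H$ normalizes the Sylow $2$-subgroup $R$ of $S$. The same argument applies to $K$, contrary to (‡). Hence $r$ is odd.

**Ree groups and triality.** Suppose that $S$ has type ${}^2G_2$ or ${}^3D_4$, or that $S=\mathrm P\Omega_8^+(q)$ and $3$ divides $|G:G\cap\Gamma(S)|$. By (F6)(4), exactly one $S$-class of involutions is $G$-invariant. By Proposition 4.1, each of $H$ and $K$ centralizes an involution of $S$. The $S$-classes of these involutions are $G$-invariant, since $G=HS=KS$. So the two classes coincide, contrary to (‡).

**The remaining groups.** Now $O(H)$ and $O(K)$ lie in $\Gamma(S)$, and Section 5 applies to both subgroups.

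If $r$ divides neither $|H\cap S|$ nor $|K\cap S|$, then Proposition 5.1 shows that $O_2(H\cap S)$ and $O_2(K\cap S)$ are Sylow $2$-subgroups of $S$. This contradicts (‡).

If $r$ divides both orders, then Proposition 5.2 shows that $S$ is symplectic and that each of $H$ and $K$ fixes a $1$-space. Since $S$ is transitive on $1$-spaces, this contradicts (‡).

So we may assume that $r$ divides $|H\cap S|$ but not $|K\cap S|$. By Proposition 5.2, we have $r=3\in\pi$, $S=\mathrm{PSp}_{2n}(3^f)$ with $f$ odd, and $G=S\langle\psi\rangle$ with $\psi\in\langle\varphi\rangle$. By Proposition 5.1, $K$ normalizes a Sylow $2$-subgroup $Q$ of $S$.

Since $f$ is odd, the subgroup $S_0=\mathrm{PSp}_{2n}(3)$ has odd index in $S$. After conjugating $K$ we may assume that $Q\le S_0$. By (F7), applied to both $S$ and $S_0$, we have $N_S(Q)=N_{S_0}(Q)$, and $N_S(Q)/Q$ is a nontrivial abelian $3$-group.

As $\psi$ centralizes $S_0$, the group $N_G(Q)=N_S(Q)\langle\psi\rangle$ centralizes $N_S(Q)/Q$. In particular $K$ does. Lemma 2.1(c), applied to $K$, now gives $3\mid|K\cap S|$. This contradiction proves Theorem A. ∎

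## 7. Proofs of the remaining results

**Lemma 7.1.** *Let $H\le G$ be nilpotent, and put $m=|N_G(H):H|$. If $m$ is coprime to $p-1$ for every prime $p$ dividing $|H|$, then $H$ is rigid.*

*Proof.* Let $x\in N_G(H)$ normalize a section of $H$ of prime order $p$. Then $x^m$ lies in $H$ and normalizes the section, so it centralizes the section by nilpotency. The order of the automorphism induced by $x$ therefore divides both $m$ and $p-1$. ∎

*Proof of Corollary B.* Let $\pi$ be the set of primes dividing $|H||K|$. Both subgroups are $\pi$-Carter subgroups, and they are rigid by Lemma 7.1. Apply Theorem A. ∎

*Proof of Theorem C.* If (3) holds, then every $\pi$-Carter subgroup is rigid by Lemma 7.1, so Theorem A gives (1). Clearly (1) implies (2). Suppose that (3) fails. We construct a simple group violating (2).

*Case $2\notin\pi$.* Choose distinct $p_1,p_2\in\pi$. By Dirichlet's theorem there is a prime $\ell$ with $\ell\equiv1\pmod{p_1}$ and $\ell\equiv-1\pmod{p_2}$. The group $\mathrm{PSL}_2(\ell)$ has cyclic subgroups $T_1$ and $T_2$ of the coprime orders $(\ell-1)/2$ and $(\ell+1)/2$.

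The normalizer of every nontrivial subgroup of $T_i$ is dihedral of order $2|T_i|$ [10, II.8.3–8.4]. So $O_\pi(T_1)$ and $O_\pi(T_2)$ are nontrivial $\pi$-Carter subgroups of coprime orders.

*Case $2\in\pi$.* Choose $p\in\pi$ and a prime $s\notin\pi$ dividing $p-1$. Then $s$ is odd. By Dirichlet's theorem there is an odd prime $\ell$ that has multiplicative order $s$ modulo $p$ and satisfies $\ell\equiv-1\pmod s$. Then $G=\mathrm{SL}_s(\ell)$ is simple, and $\mathrm{GL}_s(\ell)$ is the direct product of $G$ and the scalars.

Identify the natural module with $\mathbb F_{\ell^s}$, and let $T\le G$ be the group of elements of norm $1$. Its order $(\ell^s-1)/(\ell-1)$ is odd and divisible by $p$. Put $H=O_\pi(T)$. An element of order $p$ in $H$ generates the field $\mathbb F_{\ell^s}$, so $N_G(H)=G\cap\Gamma\mathrm L_1(\ell^s)$. The index of $T$ in this group divides $s$. Thus $H$ is a $\pi$-Carter subgroup of odd order.

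Now let $Q$ be a Sylow $2$-subgroup of $G$. By (F7), $N_G(Q)$ is nilpotent. Its Hall $\pi$-subgroup $K$ contains $Q$ as a characteristic subgroup, so $N_G(K)=N_G(Q)$. Thus $K$ is a $\pi$-Carter subgroup of even order. ∎

*Proof of Theorem D.* By Theorem A, every finite group is tame. Let $X=L_1\times\dots\times L_k$ be a nonabelian chief factor of $G$ inside $N$. Then $h(X)$ divides $|H\cap N|$, so it is odd.

By Lemma 2.1(e), $A_1$ is a C-subgroup of $A_1L_1$, and $|A_1\cap L_1|$ is odd. By Proposition 4.1, $L_1\cong\mathrm{PSL}_2(3^f)$ with $f$ odd, and $3$ divides $|A_1\cap L_1|$. By Lemma 2.1(e) again, $3$ divides $|H\cap N|$. ∎
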